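\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\bar{\mathrm d}}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\title{Directed lattice paths with an interacting boundary:\\
any number of friendly walks, and a walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two directed walks which interact with each other and with a wall form a quarter-plane path with interacting boundaries. With $k$ walks the quarter plane becomes an orthant of dimension $k$, and the kernel method has not reached beyond dimension two.

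Here we solve the model for every $k$, with an arbitrary wall weight $a$ and an arbitrary contact weight $c$, when multiple contacts carry certain explicit weights determined by $a$ and $c$. The generating function is D-finite, and we find the full phase diagram, which can have $k$ successive adsorption transitions. For $c>4/3$ the partition functions are the moments of a single adsorbing walk in a random environment. Only finitely many of these moments exist, but we show by analytic continuation in a parameter of the model that they determine a Fredholm determinant formula for the whole distribution. From it we obtain the quenched free energy, the exact adsorption point, and the limiting fluctuations: Tracy--Widom in the desorbed phase, Baik--Ben Arous--P\'ech\'e in the critical window, and Gaussian in the adsorbed phase.

\medskip
\noindent\textbf{Keywords:} lattice paths; friendly walks; polymer adsorption; Bethe ansatz; random environment; Fredholm determinants
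\end{abstract}

\section{Introduction}\label{sec:intro}

Weighting the contacts between a lattice path and the boundary of its domain turns an enumeration problem into a model of adsorption. In the quarter plane this was done systematically by Beaton, Owczarek and Rechnitzer~\cite{BOR}. Beaton, Owczarek and Xu~\cite{BOX} then solved the Kreweras and reverse Kreweras models for all weights. They asked which other models can be solved, and how the weights affect the asymptotics. Later classification results include~\cite{BKV,Bonnet}.

The motivating example in~\cite{BOX} is a pair of non-crossing, or \emph{friendly}, directed walks above a sticky wall. The height of the lower walk and half the gap between the walks perform a quarter-plane path with steps E, W, NW, SE. In the same way, $k$ walks give a path in a $k$-dimensional orthant with weights on its faces. The kernel method has handled two walks with a wall~\cite{TOR14} and three without one~\cite{TOR16,OR}, and both are planar problems. Any number of walks can be treated if they may not touch~\cite{BEO}.

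General $k$ matters for a second reason. The $k$th moment of the partition function of one walk in a random environment counts $k$ walks with contact interactions. Kardar~\cite{Kardar} used this, with a formal limit $k\to0$, to predict an adsorption transition in a random medium. The transition was analysed rigorously at zero temperature by Baik and Rains~\cite{BR}, and for the log-gamma polymer in~\cite{BW,IMS}.

In this paper we solve a family of models with both interactions for every $k$, and we solve the random model behind it. In the bulk, our weights are a case of Povolotsky's $q$-Hahn weights~\cite{Pov}. Thiery and Le Doussal~\cite{TLD} showed that for real $q$ these can be moments of a non-trivial random environment only in the limit $q\to1$, which gives the beta and gamma polymers. Our random model has $|q|=1$. It is not a limit of the known particle systems with $0<q<1$, and its moments blow up, so the usual routes to its distribution are not available.

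Several ingredients are adapted from earlier work. Nested contour integrals and their resummation to determinants come from~\cite{BC}, and their half-space versions from~\cite{BBC,BRy}. The fact that a half-space polymer with a free end obeys formulas of full-space type was found in the continuum in~\cite{BLD} and for the log-gamma polymer in~\cite{BW}. Our ground states are lattice versions of Kardar's, and the local saddle point analysis follows~\cite{BCR}.

The paper is organised as follows. Section~\ref{sec:model} defines the models and Section~\ref{sec:main} states the results. We solve friendly walks in Section~\ref{sec:friendly} and the random model in Section~\ref{sec:random}, and analyse its transition in Section~\ref{sec:transition}. Section~\ref{sec:discussion} discusses what remains open.

\section{The model}\label{sec:model}

\subsection{Definitions and notation}

For a parameter $\gamma$ we put $p=\pi/\gamma$ and
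\[
\br u=\frac{\sin\gamma u}{\gamma},\qquad [j]=\frac{\br j}{\br1},\qquad \xi(u)=\frac{\br{u-1}}{\br{u+1}},
\]
with $\br u=u$ when $\gamma=0$. We write $\br k!=\br1\cdots\br k$ and $[k]!=[1]\cdots[k]$. Note that
\begin{equation}\label{eq:trig}
1+\xi(u)=\frac{[2]\br u}{\br{u+1}},\qquad 1-\xi(u)=\frac{2\br1\cos\gamma u}{\br{u+1}}.
\end{equation}
For $\re p>0$ let
\begin{equation}\label{eq:Gp}
\Gamma_p(z)=\Gamma(z)\prod_{l\ge1}\frac{\Gamma(pl+z)}{(pl)^{2z-1}\Gamma(pl+1-z)}.
\end{equation}
The factors are $1+O(l^{-2})$, and we have $\Gamma_p(1)=1$ and $\Gamma_p(z+1)=\br z\Gamma_p(z)$. The poles are at $-j-pl$ and the zeros at $1+p+j+pl$, for integers $j,l\ge0$. This is a normalisation of the hyperbolic gamma function~\cite{Ruij}.

We write $\dd u=du/(2\pi\ii)$. Closed contours run anticlockwise and infinite contours run upwards. For a kernel $K$ on a contour,
\begin{equation}\label{eq:fred}
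\det(1+K)=\sum_{l\ge0}\frac1{l!}\int\cdots\int\det\big(K(v_i,v_j)\big)_{i,j=1}^l\dd v_1\cdots\dd v_l .
\end{equation}
In estimates, $C$ and $c_*$ are positive constants whose values may change.

\subsection{Friendly walks}

Consider $k$ walks which start at height $0$, take steps $\pm1$, and have heights $0\le x_1\le\dots\le x_k$ at all times. A \emph{cluster} is a maximal set of walks at the same site. At each positive time, a cluster of size $j$ receives weight $a_j$ if it is on the wall and $c_j$ otherwise. Let $Z_t(x)$ be the total weight of configurations of length $t$ ending at $x=(x_1,\dots,x_k)$, and let $Z^{(k)}_t=\sum_xZ_t(x)$. If $w(x)$ is the product of the cluster weights of $x$, then
\begin{equation}\label{eq:rec}
Z_t=TZ_{t-1},\qquad (T\varphi)(x)=w(x)\sum_{y\sim x}\varphi(y),
\end{equation}
where $y\sim x$ ranges over the allowed configurations with $|y_i-x_i|=1$ for all $i$.

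Given $a$ and $c$, we choose the weights by iterating a M\"obius map:
\begin{equation}\label{eq:weights}
M(r)=\frac{(c-1)(1+r)}{1-(c-1)r},\qquad
\begin{aligned}
r_i&=M^i(a-1), & a_j&=(1+r_0)\cdots(1+r_{j-1}),\\
\rho_i&=M^i(0), & c_j&=(1+\rho_0)\cdots(1+\rho_{j-1}).
\end{aligned}
\end{equation}
Thus $c_1=1$, $c_2=c$ and $a_1=a$, and the next weights are $c_3=c/(2-c)$ and $a_2=ac/(a+c-ac)$.

We parametrise $c=[2]^2/[3]$ and $a=[2]\br\beta/\br{\beta+1}$ with complex $\gamma,\beta$. This covers generic $(a,c)$, and the other values are limits. Then $M(\xi(u))=\xi(u+1)$, so $r_i=\xi(\beta+i)$, $\rho_i=\xi(1+i)$ and
\begin{equation}\label{eq:weights2}
c_j=\frac{[2]^j}{[j+1]},\qquad a_j=\frac{[2]^j\br\beta}{\br{\beta+j}}.
\end{equation}

\subsection{A walk in a random environment}

Now let $p>1$ and $0<\beta<p$ be real. At each site $(t,x)$ with $t,x\ge1$, give the outgoing up and down steps the weights $RU$ and $R(1-U)$. At each site $(t,0)$ with $t\ge1$, give the outgoing step the weight $V$. All variables at all sites are independent, $U$ is uniform on $[0,1]$, and $R$ and $V$ have densities
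\[
\frac{\br1\,p\,r^p}{(1+r^p)^2}\qquad\text{and}\qquad\frac{\br\beta\,v^{\beta-1}}{1+v^p}
\]
on $(0,\infty)$. Euler's beta integral gives
\begin{equation}\label{eq:mellin}
\E R^s=\frac{(s+1)\br1}{\br{s+1}},\qquad \E V^s=\frac{\br\beta}{\br{\beta+s}}.
\end{equation}
For $\beta=1$ the wall weight has the same law as $RU$, and increasing $\beta$ makes the wall more attractive.

Let $\cZ_n$ be the total weight of non-negative paths of length $2n+1$ which start at the origin and finish with an up step, at any height. The first step has weight $1$.

\begin{lemma}\label{lem:replica}
For integers $0\le k<p-\max(1,\beta)$ we have $\E\cZ_n^k=[2]^{-2nk}Z^{(k)}_{2n}$.
\end{lemma}
\begin{proof}
Sorting the heights of $k$ labelled paths gives a friendly configuration. Its number of preimages is the product of $\binom ji$ over the bulk clusters at times less than $2n$, where $i$ of the $j$ walks go up. By~\eqref{eq:mellin}, $\binom ji\E[R^jU^i(1-U)^{j-i}]=1/[j+1]$ for every $i$. The case $i=j$ accounts for time $2n$, and a wall cluster contributes $\E V^j$. Now compare with~\eqref{eq:weights2}.
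\end{proof}

\section{Main results}\label{sec:main}

Fix small radii $\epsilon_1>\dots>\epsilon_k$, and let $C_i$ be the union of the circles of radius $\epsilon_i$ about $1,\dots,k-i+1$. Define
\[
I_k[F]=\oint_{C_1}\!\!\cdots\oint_{C_k}F\prod_{i<j}\frac{\br{u_i-u_j}}{\br{u_i-u_j-1}}\dd u_k\cdots\dd u_1,
\qquad
f(u)=\frac{\br u^{2n}}{\br{u-1}^{n+1}\br{u+1}^n\br{u+\beta}} .
\]

\begin{theorem}\label{thm:friendly}
Suppose that $\br1,\dots,\br{k+1}$ and $\br{\beta+1},\dots,\br{\beta+k}$ are non-zero. Then for all $n\ge0$,
\begin{equation}\label{eq:friendly}
Z^{(k)}_{2n}=[2]^{2nk}\,\br{\beta+1}\cdots\br{\beta+k}\;I_k\big[f(u_1)\cdots f(u_k)\big].
\end{equation}
In particular, $\sum_nZ^{(k)}_{2n}z^n$ is D-finite for every $k$.
\end{theorem}

For the phase diagram, put $s_i^*=1$ if $c\le4/3$. If $c>4/3$, take $0<\gamma<\pi/3$ and put $s_i^*=\xi\big(i+(p-k-1)/2\big)$.

\begin{theorem}\label{thm:phases}
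Suppose that $c>0$ and that $a_j,c_j$ are finite and positive for $j\le k$. Then
\[
\lim_{t\to\infty}\frac1t\log Z^{(k)}_t=\sum_{i=1}^k\log\big(s_i^{1/2}+s_i^{-1/2}\big),\qquad s_i=\max(r_{i-1},s_i^*).
\]
\end{theorem}

So for $1<c<4/3$, where $\gamma=\ii\theta$ with $\theta>0$, the walks adsorb one at a time, at the $k$ points
\[
a=\frac{2\cosh\theta\,\cosh j\theta}{\cosh(j-1)\theta},\qquad j=0,\dots,k-1 .
\]
For $c>4/3$ they form a bundle, which adsorbs at $\beta=(p+1-k)/2$.

We turn to the random model. Let $0<2\eta<\min(1,p-1,p-\beta)$ and $\zeta>0$, and define
\begin{align}
G(z)&=1-\int_{\eta+\ii\R}\frac{\pi}{\sin\pi s}\,\frac{\Gamma_p(1+\beta)\,z^s}{\Gamma_p(1+s)\Gamma_p(1+\beta+s)}\dd s,\label{eq:G}\\
g(u)&=\frac{\br{u-1}^{n+1}}{\br u^n\,\Gamma_p(u)\Gamma_p(u+\beta)},\label{eq:g}\\
K_\zeta(v,v')&=-\int_{1+\eta+\ii\R}\frac{\pi\,\zeta^{u-v}}{\sin\pi(u-v)}\,\frac{g(u)}{g(v)}\,\frac{\dd u}{\br{u-v'}}.\label{eq:K}
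\end{align}
Here $v,v'$ lie on a circle about $1$ of radius less than $\eta/2$. Note that $g(u+1)=f(u)g(u)$.

\begin{theorem}\label{thm:det}
For all $p>1$, $0<\beta<p$, $n\ge1$ and $\zeta>0$,
\[
\E\,G(\zeta\cZ_n)=\det(1+K_\zeta).
\]
\end{theorem}

By Mellin inversion this determines the law of $\cZ_n$. To state the asymptotics, put
\[
\beta_c=\frac{p+1}2,\qquad
\kappa(\beta)=\begin{cases}2\gamma\tan(\gamma/2),&\beta\le\beta_c,\\[2pt]
\dfrac{\br1}{\br{\beta-1}\br\beta},&\beta\ge\beta_c,\end{cases}
\qquad
\sigma^3=\frac{2\gamma^3\sin(\gamma/2)}{\cos^3(\gamma/2)} .
\]
With $K_{\Ai}$ the Airy kernel, let $F_{\rm GUE}(r)=\det(1-K_{\Ai})_{L^2(r,\infty)}$. The Baik--Ben Arous--P\'ech\'e distribution~\cite{BBP} with parameter $\varpi\in\R$ is
\[
F_\varpi(r)=\det(1-K_{\Ai}-A_\varpi\otimes\Ai)_{L^2(r,\infty)},\qquad
A_\varpi(x)=e^{\varpi^3/3-\varpi x}-\int_0^\infty e^{\varpi y}\Ai(x+y)\,dy .
\]
It is known that $F_0=F_{\rm GOE}^2$.

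\begin{theorem}\label{thm:transition}
Fix any $p>1$. As $n\to\infty$, the following limits hold in distribution.
\begin{enumerate}
\item If $0<\beta<\beta_c$, then $(\log\cZ_n-n\kappa(\beta_c))/(\sigma n^{1/3})$ converges to $F_{\rm GUE}$.
\item If $\beta=\beta_c-\varpi/(\sigma n^{1/3})$, then the same quantity converges to $F_\varpi$.
\item If $\beta_c<\beta<p$, then $(\log\cZ_n-n\kappa(\beta))/\sqrt{n\kappa'(\beta)}$ converges to a standard Gaussian.
\end{enumerate}
\end{theorem}

Thus $\kappa(\beta)$ is the quenched free energy per pair of steps, and it has a second-order transition at $\beta_c$.

\section{Friendly walks}\label{sec:friendly}

The solution has three steps.
\begin{itemize}
\item First, we solve~\eqref{eq:rec} with fixed endpoints (Lemma~\ref{lem:fixed}).
\item Second, we evaluate integrals of the form $I_k$ by residues (Lemma~\ref{lem:res}).
\item Finally, we sum over the endpoints. This cancels all the two-body factors caused by the wall (Lemma~\ref{lem:sum}).
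\end{itemize}
Both sides of~\eqref{eq:friendly} are analytic in $(\gamma,\beta)$ on the stated domain, which is connected. So until Section~\ref{sec:phases} we assume that $\beta>0$ and $p>2k+\beta+2$.

\subsection{Fixed endpoints}

For $x_i\equiv t\pmod 2$ put $\Psi_t(x)=I_k[\Phi_{t,x}]$, where
\[
\Phi_{t,x}=B_k\prod_{i=1}^k\frac{\psi_{t,x_i}(u_i)}{\br{u_i-1}\br{u_i+\beta}},\qquad
\psi_{t,x}(u)=\frac{[2]^t\br u^t}{\br{u-1}^{(t-x)/2}\br{u+1}^{(t+x)/2}},
\]
and
\[
B_k=\prod_i\big(1-\xi(u_i)\big)\prod_{i<j}\frac{\br{u_i+u_j}}{\br{u_i+u_j+1}} .
\]
We call a function \emph{regular} if it is holomorphic when each variable lies within $\epsilon_1$ of $\{1,\dots,k\}$.

\begin{lemma}\label{lem:rel}
Let $F$ be regular.
\begin{enumerate}
\item If $x_i=x_{i+1}$ and $F$ is symmetric in $u_i,u_{i+1}$, then $I_k[\br{u_i-u_{i+1}-1}F\,\Phi_{t,x}]=0$.
\item If $x_1=0$, $t\ge2$ and $F$ does not depend on $u_1$, then $I_k[\br{u_1+\beta}\br{u_1}^{-1}F\,\Phi_{t,x}]=0$.
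\end{enumerate}
\end{lemma}
\begin{proof}
In the first case the pole at $u_i=u_{i+1}+1$ is cancelled, so $C_i$ may be replaced by $C_{i+1}$. The integrand is antisymmetric in $u_i,u_{i+1}$.

In the second case, by~\eqref{eq:trig}, the integrand depends on $u=u_1$ through
\[
\frac{\br u^{t-1}\cos\gamma u}{(\br{u-1}\br{u+1})^{t/2+1}}\prod_{j>1}\frac{\br{u-u_j}\br{u+u_j}}{\br{u-u_j-1}\br{u+u_j+1}} .
\]
This has period $p$ and decays at $\pm\ii\infty$, so its residues in a period strip sum to zero. Its poles are at $\pm1$ and $\pm(u_j+1)$, and it is odd, so opposite poles have equal residues. The contour $C_1$ encloses one pole from each pair.
\end{proof}

\begin{lemma}\label{lem:fixed}
For every allowed configuration $x$ we have $\Psi_t(x)=\Psi_0(0)\,Z_t(x)$.
\end{lemma}
\begin{proof}
If $t=0$ and $x_k>0$, there is no pole inside $C_k$, so $\Psi_0(x)=0$. It remains to check~\eqref{eq:rec}. We have
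\[
\psi_{t-1,x\mp1}(u)=\frac{\br{u\pm1}}{[2]\br u}\,\psi_{t,x}(u).
\]
Hence $(T\Psi_{t-1})(x)$ is obtained from $\Psi_t(x)$ by inserting one factor for each cluster of $x$. We show that these factors can be replaced by $1$, one at a time.

Let $y_1,\dots,y_j$ be the variables of a cluster, in order. By~\eqref{eq:weights2}, its factor minus $1$ is a constant times $P/\prod_i\br{y_i}$, where $P$ is
\[
P_{\rm bulk}=\sum_{l=0}^j\prod_{i\le l}\br{y_i+1}\prod_{i>l}\br{y_i-1}-[j+1]\prod_i\br{y_i}
\quad\text{or}\quad
P_{\rm wall}=\br\beta\prod_i\br{y_i-1}-\br{\beta+j}\prod_i\br{y_i}.
\]
Both lie in the span of the monomials $\exp(\ii\gamma\sum_i\pm y_i)$. By Lemma~\ref{lem:rel} we may work modulo the relations obtained by multiplying $\br{y_i-y_{i+1}-1}$ by a monomial in the other variables. These exchange adjacent signs at the cost of a constant factor. So every $P$ is equivalent to a combination of the $j+1$ monomials with sorted signs.

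On the strings $y_i=y+j-i$ the relations vanish, while the sorted monomials are linearly independent functions of $y$. So it suffices to show that $P_{\rm bulk}$ vanishes on strings. After division by $\prod_i\br{y_i}$, this is the identity
\[
\sum_{l=0}^j\frac{\br{y-1}\br{y+j}}{\br{y+l-1}\br{y+l}}=[j+1].
\]
It telescopes, because $\br1/(\br{y-1}\br y)=\gamma\cot\gamma(y-1)-\gamma\cot\gamma y$.

At the wall we also have the relations generated by $\br{y_1+\beta}$, which reverse the first sign. Now every $P$ is equivalent to a multiple of a single monomial. All the relations vanish at the point $y_i=1-i-\beta$, and so does $P_{\rm wall}$, but the monomial does not. Hence $P_{\rm wall}$ is equivalent to $0$.
\end{proof}

\subsection{Residues}

Define
\[
\Sym F=\sum_{\pi\in\mathfrak S_k}\pi\bigg(F\prod_{i<j}\frac{\br{u_i-u_j+1}}{\br{u_i-u_j}}\bigg),\qquad
K^{(j)}(v,v')=\frac{f(v)f(v+1)\cdots f(v+j-1)}{\br{v+j-v'}},
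\]
where $\pi$ permutes the variables and $v,v'$ lie on a small circle about $1$. It is classical that $\Sym1=[k]!$ \cite[III.(1.4)]{Mac}.

\begin{lemma}\label{lem:res}
\leavevmode
\begin{enumerate}
\item If $F$ is regular and $\Sym F=1$, then $I_k[F\prod_if(u_i)]=I_k[\prod_if(u_i)]/[k]!$.
\item The coefficient of $z^k$ in $\det\big(1+\sum_{j=1}^kz^jK^{(j)}\big)$ is $I_k[\prod_if(u_i)]/\br k!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=n+1$ and write $f=f_0/\br{u-1}^N$. By continuity we may replace the denominator by $D(u)=\prod_{l=1}^N\br{u-\alpha_l}$, with distinct $\alpha_l$ very close to $1$.

Integrate in the order $u_k,u_{k-1},\dots$. Suppose that the residues taken so far form strings $\alpha_l,\dots,\alpha_l+\nu_l-1$. Apart from $F$ and the factors involving outer variables, the integrand in the next variable telescopes to $f_0(u)/\prod_l\br{u-\alpha_l-\nu_l}$. So each integration extends one string. In the end we obtain a sum over $\nu\in\mathbb N^N$ with $\sum\nu_l=k$, and over those orderings of the resulting set $u^\nu$ in which every string decreases. Now
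\[
\prod_{i<j}\frac{\br{u_i-u_j}}{\br{u_i-u_j-1}}=\prod_{i\ne j}\frac{\br{u_i-u_j}}{\br{u_i-u_j-1}}\;\prod_{i<j}\frac{\br{u_i-u_j+1}}{\br{u_i-u_j}},
\]
and the last product vanishes on all other orderings. Therefore
\[
I_k\Big[F\prod_if(u_i)\Big]=\sum_\nu m_\nu\,(\Sym F)(u^\nu),
\]
where $m_\nu$ is the value at $u^\nu$ of $\prod_if(u_i)$ times the product over $i\ne j$, with the singular factors $1/\br0$ omitted. Comparing with $F=1$ proves the first claim.

Telescoping again gives
\begin{align*}
m_\nu&=\br1^k\prod_l\frac1{\br{\nu_l}!}\prod_{r=0}^{\nu_l-1}\frac{f_0(\alpha_l+r)}{\prod_{l'\ne l}\br{\alpha_l+r-\alpha_{l'}-\nu_{l'}}}\\
&=\br1^k\prod_{l<l'}\frac{\br{\alpha_l+\nu_l-\alpha_{l'}-\nu_{l'}}}{\br{\alpha_l-\alpha_{l'}}}\prod_l\prod_{r=0}^{\nu_l-1}\frac{f_0(\alpha_l+r)}{D(\alpha_l+r+1)} .
\end{align*}
Indeed, with $d=\alpha_l-\alpha_{l'}$, a pair $l<l'$ contributes $(-1)^{\nu_{l'}}\br{d+\nu_l-\nu_{l'}}/\prod_{j=-\nu_{l'}}^{\nu_l}\br{d+j}$ to each line.

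By Vandermonde's formula, the product over $l<l'$ equals $\det\big(L_{l'}(\alpha_l+\nu_l)\big)$, where $L_{l'}(u)=D(u)/(\br{u-\alpha_{l'}}D'(\alpha_{l'}))$. Summing row by row, $\sum_\nu m_\nu/\br1^k$ is the coefficient of $z^k$ in
\[
\det\bigg(\delta_{ll'}+\frac{D'(\alpha_l)}{D'(\alpha_{l'})}\sum_{j=1}^kz^j\Res_{v=\alpha_l}K^{(j)}(v,\alpha_{l'})\bigg).
\]
The ratios of $D'$ are removed by conjugation, and what remains is~\eqref{eq:fred} evaluated by residues. Since $[k]!\br1^k=\br k!$, the second claim follows.
\end{proof}

\subsection{Free endpoints}

Write $\xi_i=\xi(u_i)$. We have $|\xi_i|<1$ for $0<\re u_i<p/2$, so the function
\[
S_k=\sum_{0\le y_1\le\dots\le y_k}\xi_1^{y_1}\cdots\xi_k^{y_k}=\prod_{j=1}^k\frac1{1-\xi_j\cdots\xi_k}
\]
is regular. The next lemma is an identity of Littlewood type (compare~\cite[III.5]{Mac}).

\begin{lemma}\label{lem:sum}
$\Sym(B_kS_k)=1$.
\end{lemma}
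\begin{proof}
The function $B_k$ is symmetric, and $(1-\xi_1\cdots\xi_k)S_k=S_{k-1}(u_2,\dots,u_k)$. By induction on $k$, it is enough to prove that
\begin{equation}\label{eq:pf}
\sum_i(1-\xi_i)\prod_{j\ne i}\frac{\br{u_i-u_j+1}\br{u_i+u_j}}{\br{u_i-u_j}\br{u_i+u_j+1}}=1-\xi_1\cdots\xi_k .
\end{equation}
Consider
\[
\frac{\br{2z+1}}{\br z\br{z+1}}\bigg(\prod_j\frac{\br{z-u_j+1}\br{z+u_j}}{\br{z-u_j}\br{z+u_j+1}}-1\bigg).
\]
It has period $p$, decays at $\pm\ii\infty$, and changes sign under $z\mapsto-1-z$. As before, its residues at $0,u_1,\dots,u_k$ sum to zero. The residue at $0$ is $\xi_1\cdots\xi_k-1$, and by~\eqref{eq:trig} the residue at $u_i$ is the $i$th term of~\eqref{eq:pf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:friendly}]
Since $\psi_{2n,2y}=\psi_{2n,0}\,\xi^y$, Lemmas~\ref{lem:fixed}, \ref{lem:res} and~\ref{lem:sum} give
\[
\Psi_0(0)\,Z^{(k)}_{2n}=[2]^{2nk}I_k\Big[B_kS_k\prod_if(u_i)\Big]=\frac{[2]^{2nk}}{[k]!}\,I_k\Big[\prod_if(u_i)\Big].
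\]
For $n=0$ we have $Z_0^{(k)}=1$, and the single string $1,\dots,k$ gives $I_k[\prod_if(u_i)]=1/(\br{\beta+1}\cdots\br{\beta+k})$. This determines $\Psi_0(0)$ and proves~\eqref{eq:friendly}.

Summing over $n$ under the integral sign expresses the generating function as the integral over a cycle of a rational function of $z$ and the $e^{2\ii\gamma u_i}$ (or the $u_i$, if $\gamma=0$). Such integrals are D-finite in $z$; see~\cite{Lairez}.
\end{proof}

\subsection{The phase diagram}\label{sec:phases}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
The operator $T$ is bounded and self-adjoint on $\ell^2(1/w)$, its graph is connected, and $Z_t$ is supported on $O(t^k)$ points. So the limit is $\log\|T\|$. Put
\[
\varphi(x)=\prod_is_i^{-x_i/2},\qquad\Lambda=\prod_i\big(s_i^{1/2}+s_i^{-1/2}\big).
\]

If $c\le4/3$, then $M$ maps $(-1,1]$ into itself. So $(s_i)=(r_0,\dots,r_{m-1},1,\dots,1)$ for some $m\ge0$, with $r_0,\dots,r_{m-1}>1$. If $c>4/3$, positivity of the weights means that $p>k+1$ and that we can take $0<\beta<p-k$. Since $\xi$ increases on $(-1,p-1)$, we then have $s_i=\xi(\max(\beta,\beta_*)+i-1)$ with $\beta_*=(p+1-k)/2$. In both cases
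\begin{equation}\label{eq:dom}
s_{i+l}\ge M^l(s_i)>-1\qquad(i+l\le k).
\end{equation}

\emph{Upper bound.} The ratio $T\varphi/(\Lambda\varphi)$ is a product over clusters. A wall cluster contributes $a_j/\prod_{i\le j}(1+s_i)\le1$. A bulk cluster whose parameters $s_i$ are $y_1,\dots,y_j$ contributes
\begin{equation}\label{eq:cluster}
\frac{c_j\,(1+y_1+y_1y_2+\dots+y_1\cdots y_j)}{(1+y_1)\,\Pi},\qquad\Pi=\prod_{i=2}^j(1+y_i).
\end{equation}
The identity $(1+M(y))(1-M(\rho)y)=(1+M(\rho))(1-\rho M(y))$ gives, by induction,
\[
(1-\rho_{j-1}y)\prod_{l=1}^{j-1}\big(1+M^l(y)\big)=c_j .
\]
With~\eqref{eq:dom} this shows that $c_j\le(1-\rho_{j-1}y_1)\Pi$. Suppose inductively that~\eqref{eq:cluster} is at most $1$ for $y_2,\dots,y_j$. Then its numerator for $y_1,\dots,y_j$ is at most
\[
c_j+(1+\rho_{j-1})y_1\Pi\le(1+y_1)\Pi .
\]
So~\eqref{eq:cluster} is at most $1$, with equality if $y_{i+1}=M(y_i)$ for all $i$. Hence $T\varphi\le\Lambda\varphi$, and $\|T\|\le\Lambda$ by Schur's test.

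\emph{Lower bound.} If $c\le4/3$, the cases of equality show that $\prod_{i\le m}s_i^{-x_i/2}$ is an $\ell^2$ eigenfunction for $m$ walks. Truncate it, and multiply by slowly varying bump functions of the other heights, supported on distant disjoint intervals. Each extra walk contributes a factor tending to $2$ to the Rayleigh quotient, which therefore tends to $\Lambda$.

If $c>4/3$, the $s_i^*$ increase and $s_i^*s_{k+1-i}^*=1$. For $\beta>\beta_*$ all the products $s_i\cdots s_k$ exceed $1$, so $\varphi$ is an $\ell^2$ eigenfunction. For $\beta\le\beta_*$, the function $\varphi$ is translation invariant, decays exponentially in the gaps, and satisfies $T\varphi=\Lambda\varphi$ off the wall. Multiplying it by a slowly varying bump function of $x_1$ again gives Rayleigh quotients tending to $\Lambda$.
\end{proof}

\section{The random environment}\label{sec:random}

Fix $n,\beta,\zeta$ and $\eta$. Put $p_0=\max(1,\beta)+2\eta$, and for real $p\ge p_0$ let
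\[
\Delta(p)=\E\,G(\zeta\cZ_n)-\det(1+K_\zeta).
\]
For one value of $p$, the moments give only finitely many terms in the expansion of $\Delta$ at $\zeta=0$. We therefore use all values of $p$ together.
\begin{itemize}
\item First, we continue $\Delta$ to the half-plane $\re p\ge p_0$ with polynomial growth (Lemmas~\ref{lem:gamma}--\ref{lem:growth}).
\item Second, we use the first $p/2$ or so moments to show that $\Delta$ decays faster than exponentially on the real axis (Lemma~\ref{lem:decay}).
\item Finally, the Phragm\'en--Lindel\"of principle forces $\Delta=0$.
\end{itemize}
The kernel $K_\zeta$ is $(v-1)^{-n-1}$ times a holomorphic function, which in~\eqref{eq:fred} may be replaced by its Taylor polynomial of degree $n$ in $v-1$. So the series~\eqref{eq:fred} stops at $l=n+1$.

\subsection{Estimates for \texorpdfstring{$\Gamma_p$}{the gamma function}}

We will use the elementary estimate, valid for complex $p$ and $t$ with absolute constants,
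\begin{equation}\label{eq:sin}
|\br t|\asymp e^{|\im\gamma t|}\min\big(|p|,\operatorname{dist}(t,p\mathbb Z)\big).
\end{equation}

\begin{lemma}\label{lem:gamma}
Fix $x_0>0$. Uniformly for $\re p\ge x_0+\eta$, $\im p\ge0$ and $y,r\ge0$,
\begin{align}
|\Gamma_p(\tfrac12+x_0+\ii y)|^{-1}&\le C(1+y)^C\exp\big(\tfrac\pi2y-x_0\,y\re\gamma\big),\label{eq:up}\\
|\Gamma_p(\tfrac12+x_0+re^{-\ii\pi/4})|^{-1}&\le C\exp\big(Cr-\tfrac r{\sqrt2}\log\min(r,|p|)-\tfrac12r^2\re\gamma\big).\label{eq:ray}
\end{align}
For fixed real $p$, $|y|\ge1$ and $0\le x\le C|y|$,
\begin{equation}\label{eq:real}
|\Gamma_p(\tfrac12+x+\ii y)|=\exp\big((\gamma x-\tfrac\pi2)|y|+O(1+x)\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $(\Gamma'/\Gamma)(z+\frac12)=\log z+O(|z|^{-2})$ when $|z|$ is bounded below and $|\arg z|$ is bounded away from $\pi$. So $J(t)=\Gamma_p(\frac12+t)/\Gamma(\frac12+t)$ satisfies $J(0)=1$ and
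\begin{equation}\label{eq:logder}
\frac{J'(t)}{J(t)}=\log\frac{\br t}{t}+O\Big(\sum_{l\ge1,\,\pm}|pl\pm t|^{-2}\Big),\qquad
\log\frac{\br t}t=\sum_{l\ge1}\log\Big(1-\frac{t^2}{p^2l^2}\Big).
\end{equation}
For~\eqref{eq:up} and~\eqref{eq:ray} we integrate along segments on which every $z=pl\pm t$ satisfies $\re z\ge l\eta$ or $\re z+\im z\ge l\eta$. On such a segment of length $r$, the error integrates to $O(\sum_l\min(1/l,r/l^2))=O(\log(2+r))$.

For~\eqref{eq:up}, go from $0$ to $\ii y$ and then to $x_0+\ii y$. On the first segment each $1-t^2/p^2l^2$ has non-positive argument, so the main term does not decrease $|J|$. On the second, \eqref{eq:sin} gives $|\br t/t|\ge c_*e^{y\re\gamma}/(1+y)$. Finally $|\Gamma(\frac12+x_0+\ii y)|\ge c_*e^{-\pi y/2}$.

For~\eqref{eq:ray}, put $t=x_0+\varrho e^{-\ii\pi/4}$. Including the factor $\Gamma(\frac12+t)$, the main term of the logarithmic derivative is
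\[
\log\br t=\ii\gamma t+\log\frac{1-e^{-2\ii\gamma t}}{2\ii\gamma}.
\]
Here $\im\gamma t\le0$, so the last logarithm has bounded imaginary part. By~\eqref{eq:sin} its real part is at least $\log\min(\varrho,|p|)-C$. Also $\re(e^{-\ii\pi/4}\ii\gamma t)\ge\varrho\re\gamma$. Integrating over $0\le\varrho\le r$ gives the bound.

For real $p$, the factors of the product in~\eqref{eq:Gp} have modulus $1$ on $\frac12+\ii\R$. Integrating~\eqref{eq:logder} horizontally from this line, with $\log|\br t|=\gamma|y|+O(1)$, gives~\eqref{eq:real}.
\end{proof}

By~\eqref{eq:real} the integrals~\eqref{eq:G} and~\eqref{eq:K} converge absolutely. The contour in~\eqref{eq:G} can also be moved to $\re s=-\frac12$, and the pole at $0$ cancels the constant term. Hence
\begin{equation}\label{eq:step}
G(z)=1+O(z^\eta)\quad\text{and}\quad G(z)=O(z^{-1/2})\qquad(z>0),
\end{equation}
locally uniformly in $\beta$.

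\subsection{Continuation to complex \texorpdfstring{$p$}{p}}

Let $Q=\{\re p\ge p_0,\ \im p\ge0\}$. Let $\mathcal W$ be the contour which runs in from $\eta+e^{-\ii\pi/4}\infty$ to $\eta$ and then up to $\eta+\ii\infty$.

\begin{lemma}\label{lem:mom}
The function $\E\cZ_n^s$ of $(s,p)$ has a holomorphic continuation to a neighbourhood of $\mathcal W\times Q$, which is bounded by $C|p|^C$ on $\mathcal W\times Q$. For real $p$ it is also holomorphic and bounded in the sector $-\pi/2\le\arg(s-\eta)\le-\pi/4$.
\end{lemma}
\begin{proof}
Let $Y(t,x)$ be the total weight of the remaining steps of a path at $(t,x)$, so that $\cZ_n=Y(1,1)$. The $Y(2n,x)$ are independent copies of $RU$ or $V$. At earlier times $Y=VY_1$ on the wall and $Y=R(UY_1+(1-U)Y_2)$ in the bulk, where $Y_1,Y_2$ are the values at the next sites.

For $\lambda>0$ put $X=\lambda^{-1}\log Y$. The joint density of these finitely many variables is a product over sites. Since $UY_1+(1-U)Y_2$ is uniform between $Y_1$ and $Y_2$, a bulk site contributes
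\[
\frac{\br1\lambda e^{\lambda X}}{e^{\lambda X_1}-e^{\lambda X_2}}\int_{X_2}^{X_1}\frac{\lambda p\,dy}{4\cosh^2(\lambda p(X-y)/2)} .
\]
Any other site contributes $\br b\lambda e^{\lambda by}/(1+e^{\lambda py})$, where $b\in\{1,\beta\}$ and $y$ is $X$ or $X-X_1$. Let $\mu(s,p,\lambda)$ be the integral of $e^{\lambda sX(1,1)}$ against this product, over real $X$ but now for complex $s,p,\lambda$. We work on the open set
\[
\re\lambda>0,\qquad0<s'<p'-\max(1,\beta),\qquad\text{where}\quad s'=\frac{\re\lambda s}{\re\lambda},\quad p'=\frac{\re\lambda p}{\re\lambda}.
\]

If $\re\omega>0$ and $y$ is real, then
\[
|\cosh\omega y|\ge\frac{\re\omega}{|\omega|}\cosh(y\re\omega).
\]
Indeed, with $\omega y=A(1+\ii\tau)$ this reduces to $\tau^2\sinh^2A\ge\sin^2\tau A$. Also $|e^{\lambda X_1}-e^{\lambda X_2}|\ge|e^{X_1\re\lambda}-e^{X_2\re\lambda}|$. So each factor is dominated by the same factor with the real parameters $(p',\re\lambda)$, up to the ratio of the constants $\br b$ and powers of $|\lambda|/\re\lambda$ and $|\lambda p|/\re\lambda p$. Thus the integral defining $\mu$ is dominated by a locally bounded multiple of $\E\cZ_n^{s'}$, evaluated at $p'$. By the theorems of Fubini and Morera, $\mu$ is holomorphic.

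A change of variables shows that $\mu$ is unchanged when $\lambda$ is multiplied by a positive number. For fixed $(s,p)$ the allowed $\lambda$ form a convex cone, so $\mu$ does not depend on $\lambda$. This is the required continuation.

On the vertical part of $\mathcal W$ take $\lambda=1$, and on the ray take $\lambda=e^{-\ii\pi/4}$. In both cases $s'=\eta$ and $p'\ge p_0$, and the dominating constant is at most $C|p|^C$. Moreover $\E\cZ_n^\eta$ is bounded for $p'\ge p_0$, by~\eqref{eq:mellin} and subadditivity of $z\mapsto z^\eta$. For real $p$ and $\arg(s-\eta)=-\phi$, take $\lambda=e^{\ii(\phi-\pi/2)}$, which gives $s'=\eta$ and $p'=p$.
\end{proof}

\begin{lemma}\label{lem:growth}
The function $\Delta$ extends continuously to $\re p\ge p_0$ and holomorphically to the interior, with $|\Delta(p)|\le C|p|^C$.
\end{lemma}
\begin{proof}
For real $p$, we obtain $\E\,G(\zeta\cZ_n)$ by replacing $z^s$ with $\zeta^s\E\cZ_n^s$ in~\eqref{eq:G}. By~\eqref{eq:real} and Lemma~\ref{lem:mom}, we can rotate this contour to $\mathcal W$, and the contour in~\eqref{eq:K} to $u=1+s$ with $s\in\mathcal W$. We use the resulting integrals to define $\Delta$ on $Q$.

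For $p\in Q$ all poles stay a fixed distance from the contours. By~\eqref{eq:sin}, the ratios $\br{u-1}/\br u$ and $\br{u-1}/\br{u-v'}$ are bounded. Lemma~\ref{lem:gamma} applies to $\Gamma_p(1+s)$, and to $\Gamma_p(1+\beta+s)$ if $\beta<\frac12$. If $\beta\ge\frac12$, we write the latter as $\br{\beta+s}\Gamma_p(\beta+s)$, where $|\br{\beta+s}|\ge c_*$, and apply the lemma to $\Gamma_p(\beta+s)$.

On the vertical part, the integrands are therefore at most $C|p|^C(1+y)^Ce^{-y\re\gamma/2}$. Since $\re\gamma\ge\pi/|p|^2$, their integrals are polynomially bounded. On the ray they are at most
\[
C|p|^C\exp\big(Cr-\sqrt2\,r\log\min(r,|p|)-r^2\re\gamma\big).
\]
The exponential has a bounded integral, because of the logarithm when $|p|$ is large and the last term when $|p|$ is bounded. These bounds are locally uniform, so $\Delta$ has the stated properties on $Q$. It is real for real $p$, and Schwarz reflection completes the proof.
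\end{proof}

\subsection{The determinant formula}

\begin{lemma}\label{lem:decay}
For large real $p$ we have $|\Delta(p)|\le C^L/L!^2$, where $L=\lfloor p/2-\beta-3\rfloor$.
\end{lemma}
\begin{proof}
Move the lines in~\eqref{eq:G} and~\eqref{eq:K} a distance $L$ to the right. The only poles crossed are those of the sine, so
\[
\E\,G(\zeta\cZ_n)=\sum_{k=0}^L\frac{(-\zeta)^k\,\E\cZ_n^k}{\br k!\,\br{\beta+1}\cdots\br{\beta+k}}+\mathcal R_1,\qquad
K_\zeta=\sum_{j=1}^L(-\zeta)^jK^{(j)}+\mathcal R_2 .
\]
For $0<x\le p/2$ we have $|\br{x+\ii y}|\ge2x/\pi$. Hence $|f(u+j)|\le C/(j+1)^2$ for $0\le j<L$, when $u$ is on the original line or on the small circle. In the same way, the shift multiplies the gamma factors in~\eqref{eq:G} by $O(C^L/L!^2)$. By~\eqref{eq:mellin} the moment of order $L+\eta$ of every step weight is at most $1$, so $\E\cZ_n^{L+\eta}\le C^L$. Together with~\eqref{eq:up} and its complex conjugate, this gives
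\[
|\mathcal R_1|+|\mathcal R_2|\le C^L/L!^2,\qquad|K^{(j)}|\le C^j/j!^2 .
\]
The determinant involves products of at most $n+1$ kernels. So the terms containing $\mathcal R_2$, and those of degree greater than $L$ in $\zeta$, contribute $O(C^L/L!^2)$. The terms of degree $k\le L$ cancel in $\Delta$, by Lemma~\ref{lem:replica}, Theorem~\ref{thm:friendly} and Lemma~\ref{lem:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take $C$ from Lemma~\ref{lem:growth}, and for $A>0$ consider $p^{-C}e^{A(p-p_0)}\Delta(p)$. It is of exponential type, it is bounded by $C$ on the line $\re p=p_0$, and by Lemma~\ref{lem:decay} it is bounded on the real axis. The Phragm\'en--Lindel\"of principle, applied in the two quadrants, shows that it is bounded. Applied in the half-plane, it then shows that the bound is $C$. Letting $A\to\infty$ gives $\Delta(p)=0$ for all $p>p_0$, and $\eta$ can be taken arbitrarily small.
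\end{proof}

\section{The adsorption transition}\label{sec:transition}

We now prove Theorem~\ref{thm:transition}. In cases 1 and 2 put $\kappa=\kappa(\beta_c)$ and $\delta=1/(\sigma n^{1/3})$. In case 3 put $\kappa=\kappa(\beta)$ and $\delta=(n\kappa'(\beta))^{-1/2}$. Let $X_n=\delta(\log\cZ_n-n\kappa)$ and $\zeta=e^{-n\kappa-r/\delta}$. For smooth compactly supported $\phi$, \eqref{eq:step} gives
\[
\E\phi(X_n)=-\int_\R\phi'(r)\,\E\,G\big(e^{(X_n-r)/\delta}\big)\,dr+O(\delta).
\]
As $G$ is bounded, it is enough to show that $\det(1+K_\zeta)$ tends to the claimed distribution function for each fixed $r$.

\subsection{The exponent and the contours}

Put
\[
h(u)=\log\frac{\br{u-1}}{\br u},\qquad H(u)=h(u)-\kappa u,\qquad u_c=\frac{p+1}2,\qquad u_\beta=p+1-\beta .
\]
Then $g$ is $e^{nh}$ times a function independent of $n$, whose first pole is a simple pole at $u_\beta$. Let $u_0=u_c$ in cases 1 and 2, and $u_0=u_\beta<u_c$ in case 3. We write $\tilde u=(u-u_0)/\delta$, and likewise $\tilde v$. Direct calculation gives
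\begin{align}
\re h(x+\ii y)&=\frac12\log\frac{\sin^2\gamma(x-1)+\sinh^2\gamma y}{\sin^2\gamma x+\sinh^2\gamma y},\label{eq:reh}\\
h'(u)&=\frac{\br1}{\br{u-1}\br u}=\frac{e^{h(u)}+e^{-h(u)}-2\cos\gamma}{\br1}.\label{eq:dh}
\end{align}
Hence $H'(u_0)=0$. In cases 1 and 2 we have $H''(u_0)=0$ and $H'''(u_0)=2\sigma^3$. In case 3 we have $H''(u_0)=-\kappa'(\beta)<0$.

Let $\mathcal S$ be the strip $\frac12\le x\le u_c$. By~\eqref{eq:reh}, $\re h$ vanishes on its edges, while inside it is negative and increases to $0$ with $|y|$. So the continuous function
\[
H_*(u)=\max\big(\re h(u),h(u_0)\big)-\kappa\re u
\]
is non-decreasing in $|y|$ on $\mathcal S$. It is also strictly decreasing in $x$. This is clear where $\re h\le h(u_0)$, and where $h(u_0)<\re h\le0$ equation~\eqref{eq:dh} gives $\re h'<h'(u_0)=\kappa$.

We want to enlarge the circle in $v$, but the poles at $u=v+j$ and $u=v'$ would then collide. To avoid this we replace $K_\zeta$ by
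\begin{equation}\label{eq:Kt}
\widetilde K(v,v')=-\int\frac{\pi\,\zeta^{u-v}}{\sin\pi(u-v)}\,\frac{g(u)-g(v')}{g(v)\br{u-v'}}\dd u .
\end{equation}
This does not change any term of~\eqref{eq:fred}, because a factor $g(v_j)$ cancels the only pole in $v_j$. The contour in~\eqref{eq:Kt} passes to the right of $v$, and to the left of $v+1$ and the poles of $g$ with positive real part. Now $g(v)\widetilde K(v,v')$ is holomorphic for $v,v'\in\mathcal S$ to the left of $u_\beta$, where the only zero of $g$ is at $1$. So the circle can be replaced by any loop $\mathcal L$ about $1$ in this region. Fix a small $\epsilon>0$.

In cases 1 and 2, let $d=(|\varpi|+1)\delta$, where we take $\varpi=0$ in case 1. The loop $\mathcal L$ leaves $u_c-d$ at angles $\pm2\pi/3$, continues to $x=u_c-\epsilon$, and then runs vertically to $y=\pm y_0$, with $y_0$ large. It is closed by two horizontal segments and the line $x=\frac12$.

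In case 3, $\mathcal L$ is the level curve $\re h=h(u_\beta-\delta)$ in $\mathcal S$. With $\varrho=e^{-2h(u_\beta-\delta)}>1$, it has the equation
\[
(\varrho-1)\sinh^2\gamma y=\sin^2\gamma x-\varrho\sin^2\gamma(x-1).
\]
This is an oval about $1$, with non-zero curvature at its rightmost point $u_\beta-\delta$.

We call $v\in\mathcal L$ \emph{far} if $\re v<u_0-\epsilon$, and \emph{near} otherwise.

\begin{lemma}\label{lem:far}
For far $v$ and all $v'\in\mathcal L$ we have $|\widetilde K(v,v')|\le Ce^{-c_*n}$. In case 3, for near $v$, the same bound holds for $\widetilde K$ minus the residue at $u=u_\beta$ of the function under the integral sign in~\eqref{eq:Kt}.
\end{lemma}
\begin{proof}
Put $x_1=\re v+\epsilon/2$ for far $v$, and $x_1=\re v+2\epsilon$ for near $v$ in case 3. Put $y_1=|\im v|+\epsilon'$ with $\epsilon'$ small. Move the contour in~\eqref{eq:Kt} so that it joins $x_1-\ii y_1$ to $x_1+\ii y_1$, continues from both ends horizontally to $x=u_c$, and then runs vertically to infinity. No pole is crossed if $v$ is far, and only $u_\beta$ is crossed if $v$ is near. The new contour stays a fixed distance from the poles.

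By the monotonicity of $H_*$, its maximum on this contour is $H_*(x_1+\ii y_1)$. By compactness, this is at most $H_*(v)-c_*$ when $\epsilon'$ is small. In cases 1 and 2 we can take $c_*=\kappa\epsilon/2$, whatever $y_0$ is.

On $\mathcal L$ we have $|g(v')|\le Cne^{nh(u_0)}$. Using~\eqref{eq:real}, the integrand is therefore at most
\[
Cn^2\exp\big(n(H_*(u)-\re H(v))+O(1/\delta)-c_*|\im u|\big).
\]
When $|u-v'|<1/n$, this follows from Cauchy's estimate for the divided difference. Finally, $H_*(v)-\re H(v)$ is $O(\delta)$ in case 3. In cases 1 and 2 it equals $|\re h(v)|$, which for far $v$ tends uniformly to $0$ as $y_0\to\infty$.
\end{proof}

\subsection{The three limits}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
In each case we prove the bound
\begin{equation}\label{eq:had}
|\delta\widetilde K(v,v')|\le Ce^{-c_*|\tilde v|^2}\qquad(v,v'\in\mathcal L)
\end{equation}
and find the limit of $\delta\widetilde K$ for bounded $\tilde v,\tilde v'$. Hadamard's inequality and dominated convergence then allow us to pass to the limit in~\eqref{eq:fred}. Since $|\tilde v|^2=O(n)$ on $\mathcal L$, Lemma~\ref{lem:far} gives~\eqref{eq:had} for far $v$. So let $v$ be near.

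\emph{Case 3.} On the oval we have
\[
\re H(v)=H(u_\beta-\delta)+\kappa(u_\beta-\delta-\re v),
\]
and so $n\re(H(v)-H(u_\beta))\ge c_*|\tilde v|^2-C$. The residue in Lemma~\ref{lem:far}, multiplied by $\delta$, is
\[
\frac{\exp\big(n(H(u_\beta)-H(v))+r\tilde v\big)}{\tilde v'}
\]
times a bounded factor which tends to $1$ as $v,v'\to u_\beta$. Since $|\tilde v'|\ge1$, this proves~\eqref{eq:had}. The limiting kernel is $e^{\tilde v^2/2+r\tilde v}/\tilde v'$ on $-1+\ii\R$. It has rank one, so its determinant is
\[
1+\int_{-1+\ii\R}\frac{e^{v^2/2+rv}}{v}\dd v .
\]
This tends to $1$ as $r\to\infty$ and has derivative $e^{-r^2/2}/\sqrt{2\pi}$. It is therefore the Gaussian distribution function.

\emph{Cases 1 and 2.} We can take the contour in~\eqref{eq:Kt} to be the line $\re u=u_c-d+\delta/2$, which lies to the right of $\mathcal L$. The terms containing $g(u)$ and $g(v')$ can then be treated separately.

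In the term containing $g(v')$, move the line to $\re u=u_c+\frac14$. The result is at most $\exp(-n\kappa/4+n|h(u_c-\epsilon)|+O(1/\delta))$. This is exponentially small if $\epsilon$ is small.

In the term containing $g(u)$, move the line to $\re u=u_c+d$. In case 2 this adds the residue at $u_\beta=u_c+\varpi\delta$. On the new line, \eqref{eq:reh} gives
\[
n\re\big(H(u)-H(u_c)\big)\le C-c_*\min\big((\im\tilde u)^2,\delta^{-2}\big).
\]
We also have
\[
n\re\big(H(v)-H(u_c)\big)\ge c_*|\tilde v|^3-C .
\]
This holds on the slanted segments by Taylor's theorem, and then on the vertical segments because $\re h$ increases with $|y|$. By~\eqref{eq:real}, the other factors of the integrand are together at most $C\delta^{-2}(1+|\tilde v|)e^{|r\tilde v|-c_*|\im u|}$. The residue in case 2 is at most $C\delta^{-1}e^{|r\tilde v|-c_*|\tilde v|^3}$. This proves~\eqref{eq:had}.

Dropping the tildes, the limiting kernel is
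\[
-\int\frac{e^{u^3/3-ru}}{e^{v^3/3-rv}}\;\frac{\varpi-v}{\varpi-u}\;\frac{\dd u}{(u-v)(u-v')} .
\]
Here $v,v'$ lie on a wedge with angles $\pm2\pi/3$. The contour for $u$ passes between the wedge and $\varpi$, and can be taken to end at angles $\pm\pi/3$. In case 1 the factor containing $\varpi$ is absent.

Write $e^{-r(u-v)}/(u-v)=\int_r^\infty e^{-x(u-v)}\,dx$. This factors the kernel as a product of two Hilbert--Schmidt operators. Exchanging them gives $\det(1-\widehat K)_{L^2(r,\infty)}$, where
\[
\widehat K(x,y)=\iint\frac{e^{u^3/3-xu}}{e^{v^3/3-yv}}\Big(\frac1{u-v}+\frac1{\varpi-u}\Big)\dd u\dd v=K_{\Ai}(x,y)+A_\varpi(x)\Ai(y).
\]
The second term is absent in case 1. So the limits are $F_{\rm GUE}(r)$ and $F_\varpi(r)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with other models}

The weights $a$ and $c$ are free, but the weights of larger clusters are fixed by~\eqref{eq:weights}. They were used in Lemma~\ref{lem:fixed}, to reduce the condition on every face of the orthant to the conditions on its facets. For $k=2$ the only restriction is on the weight at the corner of the quarter plane, and it can be lifted by cutting the path at its visits to the corner. For $k\ge3$ we make no claim about other weights, such as $c_j=c^{j-1}$.

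The boundary $c=4/3$ between the two regimes of Theorem~\ref{thm:phases} corresponds to $p=\infty$. There $R=1$, and the bulk model becomes the uniform case of the beta random walk of Barraquand and Corwin~\cite{BaCo}. For finite $p$, the bundle of $k$ walks adsorbs at $\beta=(p+1-k)/2$, and the quenched walk adsorbs at $\beta=(p+1)/2$. So the formal limit $k\to0$ of~\cite{Kardar} gives the correct critical point in this model.

\subsection{Open problems}

We do not know whether~\eqref{eq:weights} is the only way to extend generic $a$ and $c$ to weights for which the generating function is D-finite. It would also be of interest to know whether the $k$ separate transitions survive for other weights. For the random model with both ends on the wall, Lemma~\ref{lem:fixed} gives the moments. By analogy with~\cite{BR,IMS} one expects a Pfaffian formula, with GSE and GOE limits, but we have not proved this.

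\section{Conclusion}

We have solved a two-parameter model of interacting friendly walks above a sticky wall for any number of walks, and found its phase diagram. This gives a lattice path model with interacting boundaries which is D-finite in every dimension. When the attraction is strong enough, the model describes the moments of a walk in a random environment. By treating the tail exponent of the environment as a complex variable, we passed from finitely many moments to the exact distribution, and from there to the free energy and the fluctuations on both sides of the adsorption transition and at the transition itself.

\end{document}
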